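\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\aconv}{\mathrm{aconv}}
\newcommand{\caconv}{\overline{\mathrm{aconv}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sets without $\ell_1$-sequences are SCD]{An elementary proof that sets without $\ell_1$-sequences are slicely countably determined}
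\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska proved that a separable bounded convex set without $\ell_1$-sequences has a countable $\pi$-base for the weak topology, and is therefore slicely countably determined. Their proof depends on Todor\v{c}evi\'c's work on compact sets of Baire class one functions. We give a short proof from Rosenthal's $\ell_1$ theorem and the Baire category theorem. We also include direct proofs of the principal applications to spaces with the alternative Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the central theorem of \cite{AKMMS} on slicely countably determined sets. We begin with the terminology.

Banach spaces are real or complex. The symbols $B_X$, $S_X$, $X^*$ and $L(X)$ stand for the closed unit ball, the unit sphere, the dual and the bounded operators of $X$, and $\T$ is the set of unimodular scalars. Convex and absolutely convex hulls are written $\conv$ and $\aconv$, with a bar for their norm closures. An \emph{$\ell_1$-sequence} is a bounded sequence equivalent to the unit vector basis of $\ell_1$. The \emph{slices} of a nonempty bounded convex set $A\subseteq X$ are the sets
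\[
S(A,x^*,\eps)=\{x\in A: \re x^*(x)>\sup\re x^*(A)-\eps\}\qquad(x^*\in X^*,\ \eps>0).
\]
A sequence of slices is \emph{determining} if $A\subseteq\cconv(B)$ for each $B\subseteq A$ that meets all of them. When such a sequence exists, $A$ is called \emph{slicely countably determined} (\emph{SCD}). A \emph{$\pi$-base} of a topological space is a collection of nonempty open sets with a member inside each nonempty open set.

The result we are concerned with is \cite[Theorem~2.22]{AKMMS}.

\begin{main}
Let $A$ be a nonempty separable bounded convex subset of a Banach space. If $A$ contains no $\ell_1$-sequence, then its weak topology has a countable $\pi$-base, and $A$ is SCD.
\end{main}

The proof in \cite{AKMMS} first represents $A$ as a relatively compact set of Baire class one functions. It then applies a result of Todor\v{c}evi\'c \cite[Lemma~4]{T}, which provides a $\sigma$-disjoint $\pi$-base. In 2026, L\~oo and Perreau \cite[Section~2]{LP} reported that they knew of no other way to obtain even the SCD conclusion. One could replace Todor\v{c}evi\'c's result by two others: Rosenthal compacta are countably tight (see \cite{BFT}), and countably tight compacta have countable $\pi$-character \cite{Sap}. This too leaves the work to substantial theorems of topology.

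The proof below needs no theory of Rosenthal compacta, no bidual and no transfinite construction. Apart from the Baire category theorem and basic convexity and duality, it uses only the following classical fact, which also underlies the first step of the original proof.

\medskip
\noindent\textbf{Rosenthal's $\ell_1$ theorem} (\cite{Ros}; \cite{Dor} for complex scalars). {\slshape Every bounded sequence in a Banach space has a subsequence which is either weakly Cauchy or an $\ell_1$-sequence.}
\medskip

Section~\ref{sec:sets} contains the whole proof of the Main Theorem. The idea is to parametrize weak neighborhoods of a point by a compact metrizable space, and to discard the open sets of parameters that can be handled by countably many open subsets of $A$. If anything remains, we find a sequence in $A$ that oscillates everywhere on the remainder. The discarding is the familiar Cantor--Bendixson argument, applied to a suitable $\sigma$-ideal. The use of oscillation goes back to Baire, and in the study of $\ell_1$ to Odell and Rosenthal \cite{OR}. We then pass from open sets to slices as in \cite{AKMMS}, through a lemma of Bourgain whose proof we include.

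The next two sections recover the principal applications in \cite{AKMMS}. Recall that $X$ has the \emph{alternative Daugavet property} \cite{MO} if
\begin{equation}\label{aDE}\tag{aDE}
\max_{\theta\in\T}\|\Id+\theta T\|=1+\|T\|
\end{equation}
for all rank-one $T\in L(X)$. It has \emph{numerical index~$1$} if \eqref{aDE} holds for all $T\in L(X)$. A sufficient condition for the latter is that $X$ be \emph{lush} \cite{BKMW}: given $x,y\in S_X$ and $\eps>0$, some slice $S=S(B_X,f,\eps)$ with $f\in S_{X^*}$ satisfies $x\in S$ and $\dist(y,\aconv(S))<\eps$. Section~\ref{sec:adp} treats lushness and the embedding of $\ell_1$ in the dual, and section~\ref{sec:operators} treats \eqref{aDE} for operators. We close with a question in section~\ref{sec:questions}.

\section{Countable $\pi$-bases and SCD sets}\label{sec:sets}

We start with the topological half of the Main Theorem, where convexity plays no role.

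\begin{theorem}\label{thm:pibase}
Let $X$ be a Banach space and let $A\subseteq X$ be a nonempty separable bounded set without $\ell_1$-sequences. Then the weak topology of $A$ has a countable $\pi$-base.
\end{theorem}

\begin{proof}
Throughout, $A$ carries the weak topology. Passing to the closed span of $A$, we may assume that $X$ is separable. Fix $a\in A$ and $k\in\N$, and consider the compact metrizable space $K=(B_{X^*},w^*)^k$. For $x\in A$ and $f=(f_1,\dots,f_k)\in K$, put
\[
d(x,f)=\max_{i\leq k}|f_i(x-a)|,\qquad N(f)=\{x\in A: d(x,f)\leq 1/k\}.
\]
The function $d$ is continuous in each variable. Call $E\subseteq K$ \emph{small} if there is a countable family of nonempty open subsets of $A$ such that each $N(f)$ with $f\in E$ contains one of them. Subsets and countable unions of small sets are small.

It suffices to prove that $K$ is small. Indeed, as $k$ and $f$ vary, the sets $N(f)$ form a neighborhood base at $a$. So the families obtained for all $k\in\N$ and all $a$ in a countable dense subset of $A$ together form a countable $\pi$-base.

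Suppose that $K$ is not small. The union $G$ of all small open subsets of $K$ is small, because $K$ is second countable. Hence $M=K\setminus G$ is a nonempty compact set. No nonempty relatively open subset of $M$ is small: if $O\subseteq K$ is open and $O\cap M$ is small, then $O\subseteq G\cup(O\cap M)$ is small, so $O\subseteq G$.

Let $\{W_j:j\in\N\}$ be a base of $M$ consisting of nonempty sets, and pick $g_j\in W_j$. Each of the open sets
\[
D_j=\{x\in A: d(x,f)>1/k\ \text{ for some } f\in W_j\}
\]
is dense in $A$. Indeed, a nonempty open set missing $D_j$ would lie in $N(f)$ for every $f\in W_j$, and $W_j$ would be small. Thus $D_1\cap\dots\cap D_n$ is dense for every $n$. Since $d(a,g_j)=0$, we can choose
\begin{equation}\label{eq:choice}
x_n\in D_1\cap\dots\cap D_n\quad\text{with}\quad d(x_n,g_j)<\frac1{2k}\quad(j\leq n).
\end{equation}

By Rosenthal's theorem, $(x_n)_{n\in I}$ is weakly Cauchy for some infinite $I\subseteq\N$. Therefore $(d(x_n,f))_{n\in I}$ converges for every $f\in M$. On the other hand, \eqref{eq:choice} shows that for each $m\in\N$ both of the relatively open sets
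\[
\bigcup_{n\in I,\ n\geq m}\Bigl\{f\in M: d(x_n,f)>\frac1k\Bigr\},\qquad
\bigcup_{n\in I,\ n\geq m}\Bigl\{f\in M: d(x_n,f)<\frac1{2k}\Bigr\}
\]
meet every $W_j$, so they are dense in $M$. By Baire's theorem some $f\in M$ belongs to all of these sets. For this $f$ the sequence $(d(x_n,f))_{n\in I}$ does not converge, a contradiction.
\end{proof}

To obtain slices we use Bourgain's lemma \cite{Bou}. We give its usual finite-dimensional proof.

\begin{lemma}[Bourgain]\label{lem:Bourgain}
Let $A$ be a bounded convex subset of a Banach space $X$ and let $V\subseteq A$ be nonempty and relatively weakly open. Then $V$ contains a convex combination $\sum_{i=1}^m\lambda_iS_i$ of slices of $A$.
\end{lemma}

\begin{proof}
Choose $a\in V$ and a continuous real-linear map $Q:X\to\R^p$ such that $\{x\in A:\|Qx-Qa\|<1\}\subseteq V$. By Minkowski's theorem, $Qa$ is a convex combination $\sum_{i=1}^m\lambda_ie_i$ of extreme points of the compact convex set $C=\overline{Q(A)}$. The set $\conv\{c\in C:\|c-e_i\|\geq1\}$ is compact and does not contain the extreme point $e_i$, so it is disjoint from some open half-space $H_i\ni e_i$. Then $S_i=A\cap Q^{-1}(H_i)$ is nonempty, hence a slice of $A$, and $\|Qx-e_i\|<1$ for $x\in S_i$. The triangle inequality gives $\sum_i\lambda_iS_i\subseteq V$.
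\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:pibase} gives a countable $\pi$-base. Apply Lemma~\ref{lem:Bourgain} to each of its members and collect the countably many slices that occur. If $B\subseteq A$ meets all these slices, then $\conv(B)$ meets every member of the $\pi$-base, so it is weakly dense in $A$. Weak and norm closures of convex sets agree, and hence $A\subseteq\cconv(B)$.
\end{proof}

\section{Applications to the alternative Daugavet property}\label{sec:adp}

The theorems and corollaries of this section and the next are due to the authors of \cite{AKMMS}. We prove them so that the route from Rosenthal's theorem to the applications can be read in one place. For $u\in X$ and $\delta>0$, write
\[
\Delta(u,\delta)=\{y\in B_X:\|u+y\|>\|u\|+1-\delta\}.
\]
Our first lemma is a form of \cite[Proposition~2.1]{MO}.

\begin{lemma}\label{lem:ADP}
A Banach space $X\neq\{0\}$ has the alternative Daugavet property if and only if $B_X=\caconv\,\Delta(u,\delta)$ for all $u\in X$ and $\delta>0$. In that case $\Delta(u,\delta)$ meets $\T S$ for every slice $S$ of $B_X$.
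\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the equality means that $|x^*|$ has supremum $1$ on $\Delta(u,\delta)$ for each $x^*\in S_{X^*}$. This gives the last assertion. The equality is trivial for $u=0$, so fix $u\neq0$ and $x^*\in S_{X^*}$, and let $Ty=x^*(y)u$.

If $T$ satisfies \eqref{aDE} and $0<\eta<\delta/2$, there are $y\in B_X$ and $\theta\in\T$ with $\|y+\theta x^*(y)u\|>1+\|u\|-\eta$. Rotating $y$, we may assume that $t=\theta x^*(y)\in[0,1]$. Then $(1-t)\|u\|<\eta$. Hence $y\in\Delta(u,2\eta)\subseteq\Delta(u,\delta)$ and $|x^*(y)|>1-\eta/\|u\|$, where $\eta$ is arbitrarily small.

Conversely, suppose that $y\in\Delta(u,\delta)$ and $\theta x^*(y)=|x^*(y)|>1-\delta$ with $\theta\in\T$. Then $\|y+\theta Ty\|>(1-\delta)(1+\|u\|)$, and letting $\delta\to0$ gives \eqref{aDE}.
\end{proof}

Next comes the separable reduction noted in \cite[Remark~4.6]{AKMMS}.

\begin{lemma}\label{lem:separable}
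Let $X$ have the alternative Daugavet property and let $T\in L(X)$. Every countable subset of $X$ lies in a separable closed $T$-invariant subspace $Y$ with the alternative Daugavet property.
\end{lemma}

\begin{proof}
Construct countable sets $Z_1\subseteq Z_2\subseteq\cdots$, each a linear space over $\Q$ (over $\Q+i\Q$ in the complex case), such that $Z_1$ contains the given set, $T(Z_n)\subseteq Z_{n+1}$, and
\[
Z_n\cap B_X\subseteq\caconv\bigl(Z_{n+1}\cap\Delta(u,1/m)\bigr)\qquad(u\in Z_n,\ m\in\N).
\]
By Lemma~\ref{lem:ADP}, each step requires only countably many new vectors. Let $Y=\overline{\bigcup_nZ_n}$. Since $\Delta(u',\delta)\subseteq\Delta(u,\delta+2\|u-u'\|)$, we get $B_Y=\caconv(Y\cap\Delta(u,\delta))$ for all $u\in Y$ and $\delta>0$. Now apply Lemma~\ref{lem:ADP} to $Y$.
\end{proof}

The following lemma replaces the category argument on the weak$^*$ closure of the extreme points of $B_{X^*}$ in \cite[Proposition~4.2]{AKMMS}. The device of norming one long sum is used in \cite[Section~2]{LP} for the Daugavet and super alternative Daugavet properties; compare also \cite[Example~2.13]{AKMMS}.

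\begin{lemma}\label{lem:sum}
Let $X$ have the alternative Daugavet property, let $x\in X$ and $\eps>0$, and let $(S_n)$ be a sequence of slices of $B_X$. Then there are $f\in S_{X^*}$ and $y_n\in\T S_n$ such that
\[
\bigl(\|x\|-\re f(x)\bigr)+\sum_{n=1}^\infty\bigl(1-\re f(y_n)\bigr)<\eps.
\]
In particular, $\re f(x)>\|x\|-\eps$ and $\T S(B_X,f,\eps)$ meets every $S_n$.
\end{lemma}

\begin{proof}
Choose inductively $y_n\in\T S_n\cap\Delta(x+y_1+\dots+y_{n-1},\,2^{-n-1}\eps)$. Then $\|x+y_1+\dots+y_n\|>\|x\|+n-\eps/2$, so the weak$^*$ compact sets
\[
\Bigl\{f\in B_{X^*}:\bigl(\|x\|-\re f(x)\bigr)+\sum_{j=1}^n\bigl(1-\re f(y_j)\bigr)\leq\eps/2\Bigr\}
\]
are nonempty. They decrease with $n$, since all the summands are nonnegative. Take $f$ in their intersection. It has norm one because $\re f(y_n)\to1$.
\end{proof}

We can now derive \cite[Theorem~4.4 and Corollary~4.8]{AKMMS}.

\begin{theorem}\label{thm:lush}
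Let $X$ have the alternative Daugavet property. If $B_X$ is SCD, or if $X$ contains no copy of $\ell_1$, then $X$ is lush.
\end{theorem}

\begin{proof}
Fix $x,y\in S_X$ and $\eps>0$. In the first case, apply Lemma~\ref{lem:sum} to a determining sequence of slices of $B_X$. The slice $S=S(B_X,f,\eps)$ contains $x$, and $\caconv(S)=B_X$.

In the second case, Lemma~\ref{lem:separable} gives a separable subspace $Y\ni x,y$ with the alternative Daugavet property. Its ball is SCD by the Main Theorem. Apply the first case to $Y$ and extend the resulting functional to $X$ with the same norm.
\end{proof}

The next consequence is \cite[Corollary~4.9]{AKMMS}, where it is deduced from a theorem of \cite{KMMP} on lush spaces. The argument below follows the ideas of \cite{KMMP,LMP}. It uses two classical facts. First, if $\Gamma$ is a countable compact space, then every infinite-dimensional closed subspace of $C(\Gamma)$ contains a copy of $c_0$ \cite{PS}. Second, a dual space that contains a copy of $c_0$ contains one of $\ell_\infty$ \cite{BP}, and hence one of $\ell_1$.

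\begin{corollary}
The dual of an infinite-dimensional real Banach space $X$ with the alternative Daugavet property contains a copy of $\ell_1$.
\end{corollary}

\begin{proof}
Suppose that it does not. Then neither does the dual of any subspace of $X$, since norm-preserving extensions of an $\ell_1$-sequence of functionals form an $\ell_1$-sequence. In particular $X$ contains no copy of $\ell_1$, and by Lemma~\ref{lem:separable} we may assume that $X$ is separable. So $B_X$ is SCD.

Let $E$ be the weak$^*$ closure of the set of extreme points of $B_{X^{**}}$, and put
\[
F=\{f\in S_{X^*}:|e(f)|=1\text{ for all }e\in E\}.
\]
Given $x\in X$ and $\eps>0$, apply Lemma~\ref{lem:sum} to a determining sequence in which every slice is repeated infinitely often. As $f(y_n)\to1$, we have $B_X=\caconv\,S(B_X,f,\eta)$ for all $\eta>0$. By Goldstine's theorem and Milman's converse to the Krein--Milman theorem, $E$ lies in the weak$^*$ closure of $\pm S(B_X,f,\eta)$ for all $\eta>0$, so $f\in F$. Thus $F$ is norming for $X$, and therefore infinite.

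By Rosenthal's theorem, $F$ contains a weakly Cauchy sequence $(f_n)$ of distinct elements. Since $E$ is norming for $X^*$, their mutual distances equal $2$, and their closed span $Z$ is infinite-dimensional. For $e\in E$, the sequence of signs $(e(f_n))$ converges, so it is eventually constant. Hence the weak$^*$ compact set $\Gamma=\{e|_Z:e\in E\}$ is countable, and $Z$ embeds isometrically in $C(\Gamma)$. The two facts above give a copy of $\ell_1$ in $X^*$, a contradiction.
\end{proof}

\section{Operators with an SCD image}\label{sec:operators}

Lemma~\ref{lem:sum} also yields \cite[Theorem~5.3]{AKMMS}.

\begin{theorem}\label{thm:operators}
Let $X$ have the alternative Daugavet property and let $T\in L(X)$. If $T(B_X)$ is SCD, then $T$ satisfies \eqref{aDE}.
\end{theorem}

\begin{proof}
Fix $a\in B_X$, $\eps>0$ and a determining sequence $(S_n)$ of slices of $T(B_X)$. Apply Lemma~\ref{lem:sum} to $x=Ta$ and the slices $B_X\cap T^{-1}(S_n)$, and put $S=S(B_X,f,\eps)$. Then $T(\T S)$ meets every $S_n$, so $Ta\in\caconv\,T(S)$. Since $\re f(Ta)>\|Ta\|-\eps$, there are $y\in S$ and $\theta\in\T$ with $\re f(\theta Ty)>\|Ta\|-\eps$. Therefore
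\[
\|\Id+\theta T\|\geq\re f(y+\theta Ty)>1+\|Ta\|-2\eps.
\]
As $a$ and $\eps$ are arbitrary, \eqref{aDE} follows.
\end{proof}

Together with the Main Theorem, this gives \cite[Corollary~5.6]{AKMMS}, with no separability assumption.

\begin{corollary}
Let $X$ have the alternative Daugavet property. If $T\in L(X)$ is not bounded below on any subspace isomorphic to $\ell_1$, then $T$ satisfies \eqref{aDE}.
\end{corollary}

\begin{proof}
Take $Y$ as in Lemma~\ref{lem:separable} with $\|T|_Y\|=\|T\|$. If $(Ty_n)$ were an $\ell_1$-sequence with $y_n\in B_Y$, there would be $c>0$ such that
\[
c\sum|t_n|\leq\Bigl\|T\sum t_ny_n\Bigr\|\leq\|T\|\,\Bigl\|\sum t_ny_n\Bigr\|\leq\|T\|\sum|t_n|
\]
for all finitely supported $(t_n)$. Then $(y_n)$ would span a copy of $\ell_1$ on which $T$ is bounded below. So $T(B_Y)$ has no $\ell_1$-sequence, and it is SCD by the Main Theorem. By Theorem~\ref{thm:operators}, $T|_Y$ satisfies \eqref{aDE}, and hence so does $T$.
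\end{proof}

\section{An open question}\label{sec:questions}

The proof of Theorem~\ref{thm:pibase} uses the absence of $\ell_1$-sequences only once, to extract a weakly Cauchy subsequence. An SCD set such as $B_{\ell_1}$ need not allow this. The argument therefore does not settle the following question from \cite{AKMMS}, which is recorded as open in \cite{LP}.

\begin{question}
Must the weak topology of a bounded convex SCD set have a countable $\pi$-base?
\end{question}

\end{document}
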